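\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\zd}{z^\dagger}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Lattice rules and importance sampling for nonparametric Bayesian inverse problems: uniform error bounds when infinitely many directions are informed}
\author{Claude}
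\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quasi-Monte Carlo (QMC) methods for Bayesian inverse problems (BIPs) have two kinds of guarantees: rates independent of the dimension at a fixed noise level, and rates robust to small noise in a fixed dimension. We obtain both at once in the nonparametric regime, where the number of directions informed by the data diverges as the noise vanishes. The forward map is assumed to be holomorphic and conditionally H\"older stable with exponent $\theta>1/2$, and the prior is a fixed, sufficiently smooth Gaussian measure. With importance sampling (IS) based on a linearized model, a randomly shifted lattice rule with $N$ points has root mean-squared error $O(n^{-1/4}N^{-1+\epsilon})$ at noise variance $1/n$. The constant is independent of $n$, $N$ and the dimension. A sparse grid rule attains, with the same uniformity, an order that grows linearly with the smoothness of the prior. The normalizing constant is computed at the same orders in relative error. We verify all hypotheses for lognormal Darcy flow with distributed observations, where the proposal can be found by convex optimization. The condition $\theta>1/2$ is sharp: at $\theta=1/2$ every Gaussian proposal may need $\exp(n^c)$ points.
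\end{abstract}

\section{Introduction}

A Bayesian inverse problem asks for an unknown function $z$, typically a coefficient of a partial differential equation (PDE), given data
\[
y=\G(z)+n^{-1/2}\xi .
\]
Here $\G$ is the forward map, $\xi$ is noise, and large $n$ means accurate data. The prior is represented by $s$ random parameters. Posterior expectations are then ratios of two $s$-dimensional integrals, and every evaluation of the integrand costs a PDE solve. Refining the model increases $s$, and improving the experiment increases $n$. A good quadrature method should beat the Monte Carlo rate $N^{-1/2}$ and be harmed by neither.

Independence of $s$ is well understood when $n$ is fixed. It was proved for lattice rules by Scheichl et al.~\cite{SST}, for higher order QMC by Dick et al.~\cite{DGLS} and Herrmann et al.~\cite{HKS}, and for sparse grids with Gaussian priors by D\~ung et al.~\cite{DNSZ}. These methods sample from the prior, and their constants blow up as the posterior concentrates. Chen et al.~\cite{CVG} used a Hessian-based proposal. Their rate is dimension-independent under an assumption on the derivatives of the transformed integrand, and they do not quantify its dependence on $n$.

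Robustness in $n$ has been studied mainly for fixed $s$. Schillings and Schwab~\cite{SS} and Schillings et al.~\cite{SSW} rescaled the integrand by the curvature at the mode. He, Wang and Wang~\cite{HWW}, whose paper is our starting point, combined lattice rules with general Gaussian and $t$ proposals. They obtained a noise-robust rate close to $N^{-1}$ when the misfit has a nondegenerate minimum and a global quadratic lower bound. They could not verify this bound for the lognormal elliptic model. Both \cite[Remark~8]{SSW} and the conclusion of \cite{HWW} leave the extension to infinite dimensions open. Recent work treats several modes with Monte Carlo sampling \cite{EGRS} and dimension-independent IS for forward problems \cite{POH}.

The hard case is the one in which the data eventually determine the whole function. The Hessian of the misfit is then compact, so it has no lower bound uniform in $s$. Its rank is not bounded either, so the problem does not reduce to finitely many concentrated directions. Bounds for the Laplace approximation in growing dimension \cite{HK,KS} control distances between measures, but not the mixed derivatives that QMC needs. Nickl and Wang~\cite{NW} and Bohr and Nickl~\cite{BN} proved guarantees for Langevin sampling in this regime. They use priors that shrink with $n$, and their bounds grow polynomially in $n$ and $s$.

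This paper gives uniform quadrature bounds in this regime. We know of no earlier such bounds for a nonlinear PDE model.
\begin{enumerate}
\item Let $\G$ be holomorphic and H\"older stable with exponent $\theta>1/2$, and let the terms of the prior series decay like $j^{-a}$ with $a$ large enough. Theorem~\ref{thm:main} bounds the error of posterior expectations by $Cn^{-1/4}N^{-r+\epsilon}$, with $C$ independent of $n$, $s$ and $N$. The lattice rule has $r=1$, and a sparse grid rule has $r=\frac{2\theta-1}{2\theta+1}a-O(1)$. The bound has no additive bias term. We assume no convexity and no lower bound on a Hessian.
\item Theorem~\ref{thm:darcy} verifies the hypotheses for lognormal Darcy flow. For a Mat\'ern prior of large smoothness $\nu$ in $d$ space dimensions, the uniform order is about $\nu/(3d)$. For the squared exponential covariance, every algebraic order is attained.
\item Theorem~\ref{thm:lower} shows that at $\theta=1/2$ no Gaussian proposal need be robust, however smooth the prior is.
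\end{enumerate}

The central fact is Theorem~\ref{thm:polydisc}. If the proposal covariance is factored by a lower triangular matrix, the importance weight is holomorphic and almost constant on a polydisc whose radii grow with both $n$ and the coordinate index. Several ingredients come from elsewhere. The linearized Gaussian proposal is standard \cite{CVG}, and the accuracy required of the linearization point recalls Le Cam's one-step estimators. The global likelihood bound uses the covering and small ball arguments of Bayesian nonparametrics \cite{Nickl}. Smooth clipping of the coordinates follows Ouyang et al.~\cite{OWH}, and the sparse grid estimate is of the usual weighted type \cite{CVG,DNSZ}.

Section~\ref{sec:problem} states the assumptions and defines the estimators, and Section~\ref{sec:rules} treats the quadrature rules. The main theorem is proved in Section~\ref{sec:gauss} and applied to Darcy flow in Section~\ref{sec:darcy}. Section~\ref{sec:lower} gives the lower bound, and Section~\ref{sec:concl} discusses what remains open.

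\section{Problem formulation}\label{sec:problem}

Let $E\subset X$ and $V$ be real Banach spaces with $\norm{\cdot}_X\le\norm{\cdot}_E$, and let $\G:X\to V$. The observations are described by a positive semidefinite symmetric bilinear form $\ip{\cdot}{\cdot}$ on $V$, with seminorm $\norm{v}=\ip{v}{v}^{1/2}$. Complexified spaces carry the subscript $\C$. Their norms dominate the norms of the real and imaginary parts and are at most the sum of these. Linear and bilinear maps are extended complex-linearly. The Euclidean norm is $|\cdot|$.

Given the true parameter $\zd$ and $n\ge1$, we observe the functional
\[
y(v)=\ip{\G(\zd)}{v}+n^{-1/2}\xi(v),\qquad v\in V .
\]
The log-likelihood is $n\,y(\G(z))-\frac n2\ip{\G(z)}{\G(z)}$. Up to a constant, which cancels in ratios and relative errors, it equals
\begin{equation}\label{eq:ell}
\ell(z)=-\frac n2\ip{\G(z)-\G(\zd)}{\G(z)-\G(\zd)}+n^{1/2}\xi\bigl(\G(z)-\G(\zd)\bigr).
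\end{equation}
We write $u(z)=n^{1/2}\norm{\G(z)-\G(\zd)}$ for the scaled misfit.

The prior is the law of $Zx=\sum_{j\le s}x_j\psi_j$, where $x$ has the standard Gaussian law $\gamma$ on $\R^s$, with density $\phi_s$. We put $\gamma(F)=\int F\,d\gamma$. The normalizing constant, the posterior and the posterior expectation of $f:X\to\R$ are
\[
I=\int e^{\ell(Zx)}\gamma(dx),\qquad \pi(dx)=I^{-1}e^{\ell(Zx)}\gamma(dx),\qquad \E_\pi[f]=\int f(Zx)\,\pi(dx).
\]
Fix $K\ge1$, $b\ge1$, $a\ge 3$ and $\theta\in(0,1]$.

\begin{assumption}[Noise]\label{as:noise}
We have $\norm{v}\le K\norm{v}_V$ for $v\in V$. The noise $\xi$ is a random element of the dual $V'$ with $\E\norm{\xi}_{V'}\le K$ and $\E e^{\xi(v)}\le e^{\norm{v}^2/2}$ for $v\in V$.
\end{assumption}

This covers white noise, point observations and exact data ($\xi=0$). The form $\ip\cdot\cdot$ may depend on $n$.

\begin{assumption}[Prior]\label{as:prior}
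We have $\norm{\psi_j}_E\le Kj^{-a}$ for $j\ge1$. The truth is $\zd=\sum_{j\ge1}x_j^\dagger\psi_j$ with $|x_j^\dagger|\le Kj$, and $\norm{\G(\zd)}\le K$. Either $s\ge n^{1/(2a-4)}$, or $x^\dagger_j=0$ for $j>s$.
\end{assumption}

The growth condition on $x^\dagger$ holds for some $K$ if $\zd$ lies in the Cameron--Martin space, and also for almost every draw from the prior.

\begin{assumption}[Holomorphy]\label{as:hol}
The maps $\G$ and $f$ extend holomorphically to $\{z+w:z\in X,\ w\in X_\C,\ \norm{w}_X<1\}$, and there
\[
\norm{\G(z+w)}_V\le K(1+\norm{z}_X)^b(1+\norm{\G(z)}),\qquad |f(z+w)|\le Ke^{K\norm{z}_X}.
\]
\end{assumption}

The factor $1+\norm{\G(z)}$ allows exponential growth of $\G$, as in lognormal models.

\begin{assumption}[Stability]\label{as:stab}
For all $z\in E$ with $\norm{\G(z)-\G(\zd)}\le1$,
\[
\norm{z-\zd}_X\le K(1+\norm{z}_E)^b\bigl(\norm{\G(z)-\G(\zd)}+n^{-1/2}\bigr)^\theta .
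\]
\end{assumption}

Let $Q$ be a quadrature rule for $\gamma$ with at most $N$ nodes, and let $q$ be the density of a proposal $N(m,LL^T)$. Put
\[
z(t)=Z(m+Lt),\qquad \mathsf w(t)=e^{\ell(z(t))}\frac{\phi_s(m+Lt)}{q(m+Lt)} .
\]
Then $I=\gamma(\mathsf w)$, and the IS estimators of $I$ and $\E_\pi[f]$ are
\begin{equation}\label{eq:est}
\hat I=Q(\mathsf w),\qquad \hat f=\frac{Q\bigl((f\circ z)\,\mathsf w\bigr)}{Q(\mathsf w)} .
\end{equation}
Prior-based IS (PriorIS) takes $m=0$ and $L=I_s$. Gauss--Newton IS (GNIS) starts from a pilot estimate $\hat z\in X$, which may depend on the data, and uses the linearization
\[
\G_0(z)=\G(\hat z)+A(z-\hat z),\qquad A=\G'(\hat z).
\]
Define $\ell_0$ and $u_0$ like $\ell$ and $u$, with $\G_0(z)$ in place of $\G(z)$ and with $\G(\zd)$ unchanged. The GNIS proposal is the exact posterior of the linearized model, that is,
\begin{equation}\label{eq:gn}
e^{\ell_0(Zx)}\phi_s(x)=I_0\,q(x)
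\end{equation}
for a constant $I_0$. Its precision matrix $H$ and its mean $m$ are given by
\[
H_{ij}=\delta_{ij}+n\ip{A\psi_i}{A\psi_j},\qquad (Hm)_j=n\bigl(y(A\psi_j)-\ip{\G_0(0)}{A\psi_j}\bigr).
\]
We take $L$ to be the \emph{lower triangular} Cholesky factor of $H^{-1}$. The proposal is selected by the rule
\begin{equation}\label{eq:rule}
\text{use GNIS if }\log_2N\le n^{3/a},\qquad\text{and PriorIS otherwise.}
\end{equation}
If $N$ grows at most polynomially in $n$, then GNIS is used for all large $n$. The second branch serves only to remove an error floor of size $\exp(-cn^{4/a})$.

\section{Preliminaries on lattice rules and sparse grids}\label{sec:rules}

The randomly shifted lattice rule with generating vector $\mathfrak z$ is
\[
Q^{\rm lat}(F)=\frac1N\sum_{i=0}^{N-1}F\Bigl(\Phi^{-1}\Bigl(\Bigl\{\frac{i\mathfrak z}N+\Delta\Bigr\}\Bigr)\Bigr),\qquad \Delta\sim U((0,1)^s),
\]
where the standard normal quantile function $\Phi^{-1}$ acts componentwise. Each node has law $\gamma$. We use the norm
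\[
\norm{F}_{\mathcal F}^2=\sum_{\mathfrak u\subseteq\{1,\dots,s\}}\prod_{j\in\mathfrak u}j^2\int_{\R^{|\mathfrak u|}}\Bigl(\int\partial^{\mathfrak u}F(t)\,\gamma(dt_{-\mathfrak u})\Bigr)^2\prod_{j\in\mathfrak u}e^{-2|t_j|}\,dt_{\mathfrak u}.
\]

\begin{theorem}[{\cite{NK}; \cite[Theorem 15]{GKNSSS}}]\label{thm:cbc}
For all $s$ and $N\ge2$, the component-by-component algorithm constructs $\mathfrak z$ such that, for every $\lambda\in(1/2,1]$,
\[
\bigl(\E^\Delta|Q^{\rm lat}(F)-\gamma(F)|^2\bigr)^{1/2}\le\Bigl(\frac1{\varphi(N)}\prod_{j\le s}(1+C_\lambda j^{-2\lambda})\Bigr)^{1/(2\lambda)}\norm{F}_{\mathcal F}.
\]
Here $\varphi$ is Euler's totient function and $C_\lambda$ depends only on $\lambda$.
\end{theorem}

The right side is at most $C_\epsilon N^{-1+\epsilon}\norm{F}_{\mathcal F}$, uniformly in $s$. We always use this generating vector, which does not depend on the inverse problem.

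For higher orders we use a Smolyak combination of trapezoidal rules. Let $U_0g=g(0)$, and for $l\ge1$ let
\[
U_lg=g(0)+h_l\sum_{|i|\le2^l}\bigl(g(ih_l)-g(0)\bigr)\phi_1(ih_l),\qquad h_l=l^{2/3}2^{-l}.
\]
For $\mathbf l\in\mathbb N_0^s$ put $D_{\mathbf l}=\bigotimes_j(U_{l_j}-U_{l_j-1})$, with $U_{-1}=0$. This functional uses at most $\prod_{j:l_j>0}2^{l_j+2}$ nodes. Define
\[
\omega_{\mathbf l}=\prod_{j:l_j>0}j2^{l_j},\qquad \operatorname{cost}(T)=\sum_{\omega_{\mathbf l}\le T}\ \prod_{j:l_j>0}2^{l_j+2},\qquad Q^{\rm sg}=\sum_{\omega_{\mathbf l}\le T}D_{\mathbf l},
\]
where $T$ is the largest integer with $\operatorname{cost}(T)\le N$. Since $\operatorname{cost}(T)\ge T$, all nodes satisfy $|t_j|\le(\log_2N)^{2/3}$. Both rules integrate constants exactly.

For $R\ge1$ let
\[
B_R=\{t\in\R^s:|t_j|\le Rj\text{ for all }j\},\qquad\text{so that}\qquad \gamma(B_R^c)\le Ce^{-R^2/2}
\]
with an absolute constant $C$. Fix a smooth $\chi:\R\to[-2,2]$ with bounded derivatives of all orders and $\chi(t)=t$ on $[-1,1]$. For a function $F$ on $B_{2R}$, its clipped version is $\tilde F(t)=F\bigl((Rj\,\chi(t_j/(Rj)))_{j\le s}\bigr)$. It agrees with $F$ on $B_R$.

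\begin{lemma}\label{lem:quad}
Let $Q=Q^{\rm lat}$ and $r=1$, or let $Q=Q^{\rm sg}$ and $r\ge1$. Let $\sigma\ge2$ and $\Lambda\ge1$. Suppose that $F$ is holomorphic near the set
\begin{equation}\label{eq:tube}
\{t+w:\ t\in B_{2R},\ w\in\C^s,\ |w_j|\le\Lambda^{-1}j^{r+\sigma}\}
\end{equation}
and bounded by $M$ on it. Then
\[
\bigl(\E^\Delta|Q(\tilde F)-\gamma(\tilde F)|^2\bigr)^{1/2}\le CMe^{C\Lambda^{1/\sigma}}N^{-r+\epsilon},
\]
where $C$ depends only on $r$, $\sigma$ and $\epsilon>0$. For $Q^{\rm sg}$ the expectation is superfluous.
\end{lemma}

\begin{proof}
Put $\beta_j=\Lambda j^{-\sigma}$ and $k=\lceil r\rceil+2$. Cauchy's estimate gives $|\partial^\alpha F|\le M\alpha!\prod_j(j^{-r}\beta_j)^{\alpha_j}$ on $B_{2R}$. The clipping acts coordinatewise, and its derivatives are bounded uniformly in $R$ and $j$. Hence, if $\alpha$ has support $\mathfrak u$ and entries at most $k$,
\begin{equation}\label{eq:der}
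\norm{\partial^\alpha\tilde F}_\infty\le M\prod_{j\in\mathfrak u}Cj^{-r}(\beta_j+\beta_j^k).
\end{equation}
For a large integer $C'$ we have $1+C(\beta+\beta^k)\le(1+\beta)^{C'}$ for all $\beta\ge0$. Also $\sum_j\log(1+\beta_j)\le\int_0^\infty\log(1+\Lambda t^{-\sigma})\,dt=C\Lambda^{1/\sigma}$. Therefore
\begin{equation}\label{eq:prod}
\prod_j\bigl(1+C(\beta_j+\beta_j^k)\bigr)\le e^{C''\Lambda^{1/\sigma}} .
\end{equation}
For $r=1$, \eqref{eq:der} and \eqref{eq:prod} give $\norm{\tilde F}_{\mathcal F}\le Me^{C\Lambda^{1/\sigma}}$, and Theorem~\ref{thm:cbc} proves the claim for $Q^{\rm lat}$.

For $Q^{\rm sg}$, let $g$ be univariate and $[g]=\max_{1\le i\le k}\norm{g^{(i)}}_\infty$. The $k$th derivative of $(g-g(0))\phi_1$ has $L^1$ norm at most $C[g]$. By Poisson summation, the untruncated trapezoidal sum has error at most $Ch_l^k[g]$. The omitted terms contribute at most $2\phi_1(l^{2/3})[g]$. Thus $|U_lg-\gamma(g)|\le C2^{-(k-1)l}[g]$, and this also holds for $l=0$. Applying this bound in one coordinate after another and using \eqref{eq:der}, we get
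\[
|D_{\mathbf l}\tilde F|\le M\prod_{j:l_j>0}C2^{-(k-1)l_j}j^{-r}(\beta_j+\beta_j^k).
\]
Since $\sum_{\mathbf l}D_{\mathbf l}\tilde F=\gamma(\tilde F)$ and $k-1\ge r+1$, \eqref{eq:prod} yields
\[
|Q^{\rm sg}(\tilde F)-\gamma(\tilde F)|\le T^{-r}\sum_{\mathbf l}\omega_{\mathbf l}^r|D_{\mathbf l}\tilde F|\le T^{-r}Me^{C\Lambda^{1/\sigma}} .
\]
Finally, for every $\eta>0$,
\[
N<\operatorname{cost}(T+1)\le(2T)^{1+\eta}\prod_{j\ge1}\Bigl(1+4j^{-1-\eta}\sum_{l\ge1}2^{-\eta l}\Bigr)\le C_\eta T^{1+\eta}. \qedhere
\]
\end{proof}

\section{Results for Gaussian proposals}\label{sec:gauss}

Throughout this section, Assumptions~\ref{as:noise}--\ref{as:stab} hold with $\theta>1/2$, and $r\ge1$ satisfies
\begin{equation}\label{eq:cond}
(2\theta-1)\,a\ge(2\theta+1)\,r+8b+29 .
\end{equation}
In particular $a\ge3r+8b+29$. Define
\[
R_n=n^{2/a},\qquad U_n=n^{(r+9)/(2a)},\qquad \rho_n=n^{-1/4-(r+11)/(4a)} .
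\]
Then $R_n\le U_n$, $n^{-1/2}U_n\to0$ and $n^{-1/3}\le\rho_n\le n^{-1/4}$. Moreover,
\begin{equation}\label{eq:exps}
n^{1/2}\rho_n^2U_n=n^{-1/a},\qquad R_n^b\,(n^{-1/2}U_n)^\theta\le\rho_n .
\end{equation}
The last inequality is \eqref{eq:cond} with $18\theta+11$ in place of $29$. We call the pilot \emph{admissible} if
\begin{equation}\label{eq:pilot}
\norm{\hat z-\zd}_X\le K'\rho_n .
\end{equation}
Fix $\delta\in(0,1)$ and $\epsilon\in(0,1/2)$. The constants $C,c>0$ and the meaning of ``large'' depend only on $K,K',a,b,\theta,r,\delta,\epsilon$.

We use two direct consequences of the assumptions. First, $\norm{Zx}_E\le2KR$ for $x\in B_R$. Second, by Assumption~\ref{as:stab} and \eqref{eq:exps}, for each $C_0$ there is $C_1$ such that, for all large $n$ and $z\in E$,
\begin{equation}\label{eq:stab}
\norm{z}_E\le C_0R_n\ \text{ and }\ u(z)\le C_0U_n\quad\Longrightarrow\quad\norm{z-\zd}_X\le C_1\rho_n .
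\end{equation}

\subsection{Concentration of the posterior}

\begin{lemma}\label{lem:env}
There is an event $\Omega_n$ of probability at least $1-\delta$, independent of $s$, on which $\norm{\xi}_{V'}\le2K/\delta$ and the following hold for all $R\ge R_n$.
\begin{enumerate}
\item[(i)] If $x\in B_R$, $w\in X_\C$ and $\norm{w}_X\le cn^{-1/2}R^{-b}$, then $\Re\ell(Zx+w)\le CR-c\,u(Zx)^2$.
\item[(ii)] $I\ge e^{-CR_n}$, and some $x^\circ\in\R^s$ satisfies $|x^\circ|^2\le CR_n$ and $u(Zx^\circ)+|\ell(Zx^\circ)|\le C$.
\item[(iii)] With $A_R=\{x\in B_R:u(Zx)\le R\}$, we have $\int_{A_R^c}(1+|f(Zx)|)\,\pi(dx)\le Ce^{-cR^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on $\norm{\xi}_{V'}$ fails with probability at most $\delta/2$. Assume that it holds.

(i) Let $z\in X$ with $\norm z_X\le2KR$. By Assumption~\ref{as:hol} and the Schwarz lemma,
\[
\norm{\G(z+w)-\G(z)}_V\le CR^b(1+u(z))\norm w_X\qquad\text{for }\norm w_X<1 .
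\]
Put $\eta=c_0n^{-1/2}R^{-b}$. If $c_0$ is small, then \eqref{eq:ell} gives, for $\norm w_X\le2\eta$,
\begin{equation}\label{eq:loc}
|\ell(z+w)-\ell(z)|\le\tfrac18(1+u(z)^2),\qquad u(z+w)\le1+2u(z).
\end{equation}

It suffices to treat $R=2^iR_n$ with $i\ge0$. Let $D=\lceil(2KR/\eta)^{1/(a-2)}\rceil$. Given a sequence with $|x_j|\le Rj$, discard the terms with $j>D$ and round the others toward zero to multiples of $\eta/(4K)$. This moves $\sum_jx_j\psi_j$ by at most $\eta$ in $X$. The resulting points form a deterministic set $\mathcal N_i$, independent of $s$, with
\[
\log\#\mathcal N_i\le CD\log(CR/\eta)\le C(R/\eta)^{2/a}\le Cn^{1/a}R^{2(b+1)/a}\le CR .
\]
The last step uses $R\ge n^{2/a}$ and $a\ge4(b+1)$.

For deterministic $z$, Assumption~\ref{as:noise} gives $\E\exp(\ell(z)/2+u(z)^2/8)\le1$. By Markov's inequality and a union bound, outside an event of probability $\delta/2$ we have
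\[
\ell(z)\le2\log(2^{i+2}\#\mathcal N_i/\delta)-u(z)^2/4\le CR-u(z)^2/4\qquad\text{for all }i\text{ and }z\in\mathcal N_i .
\]
This defines $\Omega_n$. Given $x\in B_R$, take $z\in\mathcal N_i$ within $\eta$ of $Zx$. By \eqref{eq:loc}, $\Re\ell(Zx+w)\le CR-u(z)^2/8$ for $\norm w_X\le\eta$, and $u(Zx)\le1+2u(z)$. This proves (i).

(ii) Applying Assumption~\ref{as:hol} along steps of length $1/2$ from $\zd$ shows that $\G$ is bounded on bounded subsets of $X$. By Cauchy's estimate it is Lipschitz on them. Hence $u(z)+|\ell(z)|\le C$ for real $z$ within $O(n^{-1/2})$ of $\zd$.

Let $D=\min(s,\lceil n^{1/(2a-4)}\rceil)$, and let $x^\circ$ be $x^\dagger$ truncated after $D$ terms. Then $|x^\circ|^2\le CD^3\le CR_n$. Consider the $x\in\R^s$ with $|x_j-x_j^\circ|\le n^{-1/2}$ for $j\le D$ and $|x_j|\le j$ for $j>D$. By Assumption~\ref{as:prior}, they all satisfy $\norm{Zx-\zd}_X\le Cn^{-1/2}$. Their $\gamma$-measure is at least $c\exp(-CD^3-CD\log n)\ge e^{-CR_n}$. This proves (ii).

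(iii) By (i) and Assumption~\ref{as:hol}, we have $(1+|f|)e^\ell\le e^{CR-cR^2}$ on $B_R\setminus A_R$. On $B_{2^{i+1}R}\setminus B_{2^iR}$ we have $(1+|f|)e^\ell\le e^{C2^iR}$, and this set has $\gamma$-measure at most $Ce^{-4^iR^2/2}$. Sum these bounds and divide by $I\ge e^{-CR}$.
\end{proof}

\begin{corollary}\label{cor:map}
On $\Omega_n$, the function $|x|^2/2-\ell(Zx)$ has a global minimizer. For any minimizer $\mu^*$, the maximum a posteriori estimate $\hat z=Z\mu^*$ is admissible, with $K'$ depending only on $K,a,b,\theta,r,\delta$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:env}(i), the function is at least $|x|^2/2+c\,u(Zx)^2-C\max(R_n,|x|)$. At $x^\circ$ it is at most $CR_n$. So a minimizer exists and satisfies $|\mu^*|+u(Z\mu^*)\le CR_n$. For large $n$ apply \eqref{eq:stab}. For bounded $n$ the claim is trivial.
\end{proof}

\subsection{Regularity of the importance weight}

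In this subsection we work on $\Omega_n$ with an admissible pilot. Put $W=\ell-\ell_0$. By \eqref{eq:gn}, the GNIS weight is
\[
\mathsf w(t)=I_0\,e^{W(z(t))} .
\]
The next lemma passes from stability of $\G$ to stability of its linearization, so no separate assumption on $\G'$ is needed.

\begin{lemma}\label{lem:lin}
Fix $C_0$ and let $n$ be large. Suppose that $z\in E_\C$ satisfies $\norm z_E\le C_0R_n$ and $u_0(z)\le C_0U_n$. Then, with $C$ depending also on $C_0$,
\begin{equation}\label{eq:lin}
\norm{z-\zd}_X\le C\rho_n,\quad |u(z)-u_0(z)|\le1,\quad |W(z)|\le Cn^{-1/a},\quad |f(z)-f(\hat z)|\le C\rho_n .
\end{equation}
The same holds for real $z\in E$ with $\norm z_E\le C_0R_n$ and $u(z)\le C_0U_n$.
\end{lemma}

\begin{proof}
Let $e=\G-\G_0$. The maps $\G$ and $f$ are bounded by $C$ on the complex unit ball around $\zd$. Cauchy's estimates therefore give $\norm A_{X\to V}\le C$ and, for $\norm{z-\zd}_X\le1/2$,
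\begin{equation}\label{eq:taylor}
\norm{e(z)}_V\le C\norm{z-\hat z}_X^2,\qquad |f(z)-f(\hat z)|\le C\norm{z-\hat z}_X .
\end{equation}
In particular $u_0(\zd)\le Cn^{1/2}\rho_n^2\le C$.

Under the first hypothesis, $h=z-\zd$ satisfies
\begin{equation}\label{eq:h}
\norm h_E\le CR_n,\qquad n^{1/2}\norm{Ah}\le CU_n .
\end{equation}
These bounds pass to $\Re h$, to $\Im h$ and to their multiples by numbers in $[0,1]$. It thus suffices to find a constant $M$ such that no real $h$ satisfying \eqref{eq:h} has $\norm h_X=M\rho_n$. For such an $h$, \eqref{eq:taylor} and \eqref{eq:exps} give
\[
u(\zd+h)\le u_0(\zd)+CU_n+C(M+K')^2n^{1/2}\rho_n^2\le C'U_n
\]
once $n$ is large in terms of $M$. Here $C'$ does not depend on $M$. Then \eqref{eq:stab} gives $M\le C_1$ with $C_1$ independent of $M$, so $M=2C_1$ works. This proves the first bound in \eqref{eq:lin}. Under the second hypothesis, that bound is \eqref{eq:stab} itself.

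In both cases $n^{1/2}\norm{e(z)}_V\le Cn^{1/2}\rho_n^2\to0$. So $|u-u_0|\le1$ and $u_0(z)\le CU_n$. Finally,
\[
W(z)=-n\ip{\G_0(z)-\G(\zd)}{e(z)}-\tfrac n2\ip{e(z)}{e(z)}+n^{1/2}\xi(e(z)),
\]
and therefore $|W(z)|\le Cn^{1/2}\rho_n^2U_n=Cn^{-1/a}$. The bound on $f$ follows from \eqref{eq:taylor}.
\end{proof}

\begin{theorem}\label{thm:polydisc}
For GNIS and large $n$, we have $m\in B_{R_n}$. The functions $W(z(t))$ and $f(z(t))$ are holomorphic near the polydisc
\[
\mathcal P=\{t\in\C^s:|t_j|\le4R_nj^{r+2}\text{ for all }j\},
\]
and on $\mathcal P$ they satisfy $|W(z(t))|\le Cn^{-1/a}$ and $|f(z(t))-f(\hat z)|\le C\rho_n$.
\end{theorem}

\begin{proof}
We first locate $m$, which minimizes the convex function $J_0(x)=|x|^2/2-\ell_0(Zx)$. Consider the compact convex set
\[
\mathcal K=\{x\in\R^s:|x|\le R_n,\ u_0(Zx)\le R_n\}\subset B_{R_n}.
\]
By Lemmas~\ref{lem:lin} and \ref{lem:env}(i), on $\mathcal K$ we have $J_0(x)\ge|x|^2/2+c\,u_0(Zx)^2-CR_n$. Thus $J_0\ge cR_n^2-CR_n$ on $\partial\mathcal K$. By Lemma~\ref{lem:env}(ii) and the second case of Lemma~\ref{lem:lin}, $x^\circ$ is an interior point of $\mathcal K$ with $J_0(x^\circ)\le CR_n$. For large $n$, convexity forces $m\in\mathcal K$.

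Let $L_j$ be the $j$th column of $L$. Since $L^THL=I_s$,
\[
|L_j|^2+n\norm{AZL_j}^2=1 .
\]
Since $L$ is lower triangular, $L_j$ is supported on the indices $i\ge j$. Hence
\[
\norm{ZL_j}_E\le K\sum_{i\ge j}i^{-a}\le2Kj^{1-a}.
\]
With $\lambda=(r+5)/a\le1$ we have $(a-1)\lambda\ge r+4$, and so
\[
n^{1/2}\norm{AZL_j}\le\min(1,Cn^{1/2}j^{1-a})\le Cn^{\lambda/2}j^{-(r+4)} .
\]
For $t\in\mathcal P$, summation over $j$ gives
\[
\norm{z(t)}_E\le CR_n,\qquad u_0(z(t))\le R_n+CR_nn^{\lambda/2}\le CU_n .
\]
Lemma~\ref{lem:lin} now gives the two bounds. It also shows that $z(t)$ lies within $1/2$ of $\zd$, which gives holomorphy.
\end{proof}

\subsection{Convergence rates}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:noise}--\ref{as:stab} and \eqref{eq:cond} hold with $\theta>1/2$. Let $Q=Q^{\rm lat}$ and $r=1$, or let $Q=Q^{\rm sg}$ and $r\ge1$. Choose the proposal by \eqref{eq:rule}. There are $C$ and $N_0$, depending only on $K,K',a,b,\theta,r,\delta,\epsilon$, with the following property. On the event $\Omega_n$, which has probability at least $1-\delta$, for every admissible pilot and every $N\ge2$ with $\max(n,N)\ge N_0$,
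\begin{align}
\bigl(\E^\Delta|\hat f-\E_\pi[f]|^2\bigr)^{1/2}&\le C\rho_nN^{-r+\epsilon}\le Cn^{-1/4}N^{-r+\epsilon},\label{eq:main1}\\
\E^\Delta\bigl|\hat I/I-1\bigr|&\le Cn^{-1/a}N^{-r+\epsilon}.\label{eq:main2}
\end{align}
\end{theorem}

\begin{proof}
Put $R=\max(R_n,(\log_2N)^{2/3})$. This is large when $N_0$ is large, and GNIS is used exactly when $R=R_n$. Since $n\le R^{a/2}$ and $N\le2^{R^{3/2}}$, every term of the form $CNe^{CR-cR^2}$ is at most $Cn^{-1}N^{-r}$. We call such terms \emph{negligible}.

Let $v=\mathsf w/I$, so that $\gamma(v)=1$. Let $\bar f(t)=f(z(t))-f_0$, and put
\[
F_1=v-v_0,\qquad F_2=\bar fv .
\]
Here $(v_0,f_0)=(I_0/I,f(\hat z))$ for GNIS and $(v_0,f_0)=(0,0)$ for PriorIS. In both cases $\gamma(F_2)=\E_\pi[f]-f_0$.

\emph{Step 1: bounds for GNIS.} By Theorem~\ref{thm:polydisc},
\[
I/I_0=\gamma(e^{W\circ z})\ge\gamma(B_R)e^{-Cn^{-1/a}}\ge1/2,
\]
so $v_0\le2$ and $v=v_0e^{W\circ z}$. The polydisc $\mathcal P$ contains the set \eqref{eq:tube} with $\Lambda=1$ and $\sigma=2$. On it,
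\[
|F_1|\le Cn^{-1/a},\qquad|F_2|+|\bar f|\le C\rho_n .
\]
We also claim that
\begin{equation}\label{eq:tail}
\int_{B_R^c}(1+|\bar f|)\,v\,d\gamma\le Ce^{-cR^2}.
\end{equation}
Under the map $x=m+Lt$, the measure $v\,d\gamma$ becomes $\pi$. The part of the integral with $x\notin A_R$ is therefore bounded by Lemma~\ref{lem:env}(iii). If $x\in A_R$, the second case of Lemma~\ref{lem:lin} gives $(1+|\bar f|)v\le C$. So this part is at most $C\gamma(B_R^c)$.

\emph{Step 2: bounds for PriorIS.} Now \eqref{eq:tail} is immediate from Lemma~\ref{lem:env}(iii). Take $\sigma=a/2$ and $\Lambda=Cn^{1/2}R^b$. Since $r+\sigma\le a-2$, the vectors $w$ in \eqref{eq:tube} satisfy $\norm{Zw}_X\le2K/\Lambda$. If the constant in $\Lambda$ is large, Lemma~\ref{lem:env}(i) applies on $B_{2R}$. Together with $I\ge e^{-CR}$, it gives
\[
|F_1|+|F_2|+|\bar f|\le e^{CR}\qquad\text{on the set \eqref{eq:tube}.}
\]
Moreover $\Lambda\le CR^{a/4+b}\le CR^{a/2}$, so $\Lambda^{1/\sigma}\le CR$. In this case $R=(\log_2N)^{2/3}$, and hence $ne^{CR}\le C'N^{\epsilon/3}$.

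\emph{Step 3: the clipped integrands.} Let $e_i=Q(\tilde F_i)-\gamma(F_i)$. Since $\tilde F_i=F_i$ on $B_R$ and $|\tilde F_i|\le e^{CR}$, \eqref{eq:tail} shows that $\gamma(|\tilde F_i-F_i|)$ is negligible. Apply Lemma~\ref{lem:quad} with $\epsilon/3$. For both proposals we obtain
\begin{equation}\label{eq:ei}
\begin{gathered}
(\E^\Delta e_1^2)^{1/2}\le Cn^{-1/a}N^{-r+2\epsilon/3},\qquad(\E^\Delta e_2^2)^{1/2}\le C\rho_nN^{-r+2\epsilon/3},\\
\sup_{B_R}|\bar f|+|\gamma(F_2)|\le C\rho_nN^{\epsilon/3}.
\end{gathered}
\end{equation}
Let $\mathcal A$ be the event that all nodes lie in $B_R$. On $\mathcal A$ we have $Q(v)=1+e_1$ and $Q(\bar fv)=\gamma(F_2)+e_2$. Therefore
\begin{equation}\label{eq:ratio}
\hat f-\E_\pi[f]=\frac{e_2-e_1\gamma(F_2)}{1+e_1}=e_2-e_1(\hat f-f_0)\qquad\text{on }\mathcal A .
\end{equation}

\emph{Step 4: sparse grids.} Here $\mathcal A$ always holds, and $\hat I/I-1=e_1$. This gives \eqref{eq:main2}. For large $N_0$ we have $|e_1|\le1/2$, and the first identity in \eqref{eq:ratio} gives \eqref{eq:main1}.

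\emph{Step 5: lattice rules.} Each node has law $\gamma$, so
\[
\E^\Delta|\hat I/I-1|\le\E^\Delta|e_1|+\gamma(|F_1-\tilde F_1|).
\]
This gives \eqref{eq:main2}. The number $\hat f-f_0$ is a convex combination of values of $\bar f$ at the nodes. On $\mathcal A$ it is thus bounded by $\sup_{B_R}|\bar f|$, and the second identity in \eqref{eq:ratio} gives the required bound there.

For both proposals, $\norm{z(t)}_X\le CR+2K\sum_jj^{1-a}|t_j|$. Hence $\gamma(\bar f^4)\le e^{CR}$ and $\E^\Delta|\hat f-\E_\pi[f]|^4\le Ne^{CR}$. Also $\mathbb P(\mathcal A^c)\le CNe^{-R^2/2}$. By the Cauchy--Schwarz inequality, the contribution of $\mathcal A^c$ to the root mean-squared error is negligible.
\end{proof}

\begin{remark}
The number of informed directions is not bounded in Theorem~\ref{thm:main}. Apply Lemma~\ref{lem:lin} to $z=\zd+h$ with a fixed $h\in E\setminus\{0\}$. It shows that $n\norm{Ah}^2>U_n^2$ for large $n$. So the precision supplied by the data diverges in every direction.
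\end{remark}

\begin{remark}
Neither $C$ nor $\Omega_n$ depends on $s$. As $s\to\infty$, the quantities $I$ and $\E_\pi[f]$ converge to those of the untruncated prior. This follows by dominated convergence, since Lemma~\ref{lem:env}(i) bounds the integrands by $\exp(C\max(R_n,\sup_j|x_j|/j))$. The theorem therefore applies to the infinite-dimensional posterior as well, once $s$ is taken large enough.
\end{remark}

\section{Results for lognormal Darcy flow}\label{sec:darcy}

Let $\mathcal D\subset\R^d$, $d\le3$, be a bounded smooth domain. Let $g\in C^\infty(\bar{\mathcal D})$ be strictly positive, and let $\kappa_0\ge0$ be a constant. Define $\G(z)=p$ by
\begin{equation}\label{eq:pde}
-\dv(\kappa\nabla p)=g\ \text{ in }\mathcal D,\qquad p=0\ \text{ on }\partial\mathcal D,\qquad\kappa=\kappa(z)=\kappa_0+e^z .
\end{equation}
A dagger marks quantities belonging to $\zd$. Fix an integer $k\ge10$ and take
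\[
X=C^1(\bar{\mathcal D}),\qquad E=C^k(\bar{\mathcal D}),\qquad V=H^2(\mathcal D).
\]
We consider two observation schemes.
\begin{itemize}
\item[(O1)] The pressure is observed in white noise: $\ip\cdot\cdot$ is the $L^2$ inner product and $\xi$ is Gaussian white noise. Any $\kappa_0\ge0$ is allowed.
\item[(O2)] We observe $y_i=p^\dagger(P_i)+(J/n)^{1/2}\xi_i$ for $i\le J$, with independent standard normal $\xi_i$. The points $P_i$ have fill distance $h\le K_0J^{-1/d}$, where $J\ge\max(J_0,n^{d/(2k)})$ and $J_0=J_0(\mathcal D,k,K_0)$. Here $\ip v{v'}=J^{-1}\sum_iv(P_i)v'(P_i)$ and $\xi(v)=J^{-1/2}\sum_i\xi_iv(P_i)$. We require $\kappa_0>0$.
\end{itemize}
The choice $J=n$ in (O2) is ordinary regression with unit noise variance.

The sampling inequality of Arcang\'eli et al.~\cite[Theorem 4.1]{ALT} states that, for small $h$,
\[
\norm v_{L^2}\le C\Bigl(h^k\norm v_{H^k}+h^{d/2}\bigl(\textstyle\sum_iv(P_i)^2\bigr)^{1/2}\Bigr).
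\]
Thus, in both schemes,
\begin{equation}\label{eq:samp}
\norm v_{L^2}\le C\bigl(\norm v+n^{-1/2}\norm v_{H^k}\bigr).
\end{equation}

\begin{theorem}\label{thm:darcy}
Let $\zd\in C^k(\bar{\mathcal D})$. Let $f(z)$ be a bounded linear functional of $z\in C^1$, of $\kappa\in C^1$ or of $p\in H^2$. Under (O1) or (O2), Assumptions~\ref{as:noise}, \ref{as:hol} and \ref{as:stab} hold with
\[
\theta=\theta_k=(1-1/k)(1-4/k)>1/2 .
\]
The exponent $b$ depends only on $k$. The constant $K$ is independent of $n$ and $J$, and depends on $\zd$ only through a bound for $\norm{\zd}_{C^k}$.
\end{theorem}

\begin{proof}
In (O1), $\E\norm\xi_{V'}^2$ is the squared Hilbert--Schmidt norm of the embedding $H^2\subset L^2$, which is finite for $d\le3$. In (O2) it is bounded because $H^2\subset C(\bar{\mathcal D})$. This gives Assumption~\ref{as:noise}.

\emph{Holomorphy.} Let $z$ be real and $\norm w_{C^1}<1$. Then $\Re\kappa(z+w)\ge c\,\kappa(z)$, and $|\nabla\kappa/\kappa|\le C(1+\norm z_{C^1})$ at $z+w$. The Lax--Milgram lemma gives $\norm{\G(z+w)}_{H^1}\le C\norm{1/\kappa(z)}_\infty$. Write \eqref{eq:pde} as
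\begin{equation}\label{eq:nondiv}
-\Delta p=g/\kappa+(\nabla\kappa/\kappa)\cdot\nabla p .
\end{equation}
Then $H^2$ regularity for the Laplacian gives
\begin{equation}\label{eq:h2}
\norm{\G(z+w)}_{H^2}\le C(1+\norm z_{C^1})\norm{1/\kappa(z)}_\infty .
\end{equation}
The operator in \eqref{eq:pde} is invertible from $H^2\cap H^1_0$ to $L^2$ and depends holomorphically on its parameter. So $\G$ is holomorphic. The bounds on $f$ follow as well.

We claim that
\begin{equation}\label{eq:inv}
\norm{1/\kappa(z)}_\infty\le C(1+\norm z_{C^1})^{2+d/2}(1+\norm{\G(z)}).
\end{equation}
This is trivial if $\kappa_0>0$. Otherwise we are in case (O1). Let $\tau=1+\norm z_{C^1}$, and let $P_0$ minimize $z$. There is a ball in $\mathcal D$ of radius $c/\tau$ within distance $C/\tau$ of $P_0$, and $|z-z(P_0)|\le C$ on it. Take a smooth bump $0\le\varsigma\le1$ supported in this ball, with $\int\varsigma\ge c\tau^{-d}$ and with $i$th derivatives of size $O(\tau^i)$. Then
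\[
c\tau^{-d}\le\int g\varsigma=-\int p\,\dv(e^z\nabla\varsigma)\le Ce^{z(P_0)}\tau^{2-d/2}\norm p_{L^2},
\]
which proves \eqref{eq:inv}. Together, \eqref{eq:h2} and \eqref{eq:inv} give Assumption~\ref{as:hol} for any $b\ge5$.

\emph{Stability.} Let $z\in C^k$ with $\norm{p-p^\dagger}\le1$, and put $\mu=\norm{p-p^\dagger}+n^{-1/2}$. Write $\Pi$ for any quantity bounded by $C(1+\norm z_{C^k})^{b'}$ with $b'=b'(k)$. Let $\zeta=\log\kappa$.

By \eqref{eq:inv}, $\norm{1/\kappa}_\infty\le\Pi$. Hence $\norm\zeta_{C^k}+\norm{1/\kappa}_{C^k}\le\Pi$. Induction in \eqref{eq:nondiv}, using elliptic regularity for the Laplacian, gives $\norm p_{H^k}\le\Pi$. By \eqref{eq:samp}, interpolation and the embedding $H^4\subset C^2$,
\[
\norm{p-p^\dagger}_{C^2}\le\Pi\mu^{1-4/k}.
\]
Put $\omega=\zeta-\zeta^\dagger$. Subtracting the equations \eqref{eq:nondiv} for $p$ and $p^\dagger$ gives
\begin{equation}\label{eq:transport}
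\nabla\omega\cdot\nabla p^\dagger+\frac g{\kappa^\dagger}(e^{-\omega}-1)=\varrho:=-\Delta(p-p^\dagger)-\nabla\zeta\cdot\nabla(p-p^\dagger),
\end{equation}
and $\norm\varrho_\infty\le\Pi\mu^{1-4/k}$.

We use a maximum principle for this first order equation, in the spirit of Richter~\cite{Richter}. Since $p^\dagger\ge0$ and $p^\dagger=0$ on $\partial\mathcal D$, the vector $\nabla p^\dagger$ is a nonnegative multiple of the inner normal there. So every $\omega\in C^1(\bar{\mathcal D})$ satisfies
\begin{equation}\label{eq:max}
\nabla\omega\cdot\nabla p^\dagger\le0\ \text{ at its maximum points},\qquad\nabla\omega\cdot\nabla p^\dagger\ge0\ \text{ at its minimum points},
\end{equation}
whether these are interior or boundary points. Evaluating \eqref{eq:transport} at such points gives
\[
\norm{\kappa^\dagger/\kappa-1}_\infty=\norm{e^{-\omega}-1}_\infty\le C\norm\varrho_\infty .
\]
If $\norm\varrho_\infty$ is below a small constant, it follows that $\norm{z-\zd}_\infty\le C\norm\varrho_\infty$. Otherwise $\norm{z-\zd}_\infty\le\Pi\norm\varrho_\infty$ holds trivially. Interpolation between $C^0$ and $C^k$ now gives $\norm{z-\zd}_{C^1}\le\Pi\mu^{\theta_k}$.
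\end{proof}

\begin{corollary}\label{cor:matern}
For every $\eta\in(0,1/3)$ there are $k$ and $\nu_0$ with the following property. Let the prior be a truncated Karhunen--Lo\`eve expansion of a Mat\'ern field of smoothness $\nu\ge\nu_0$, with $s$ as in Assumption~\ref{as:prior}. Let $\zd$ be in $H^{\nu+d/2}(\mathcal D)$, or be almost any draw from the untruncated field. Then, under (O1) or (O2), Theorem~\ref{thm:main} holds for the lattice rule with $r=1$, and for the sparse grid rule with
\[
r=\Bigl(\frac13-\eta\Bigr)\frac\nu d .
\]
For the squared exponential covariance it holds for every $r\ge1$, provided that $\zd$ lies in the Cameron--Martin space or is almost any draw from the field.
\end{corollary}

\begin{proof}
The Cameron--Martin space of the Mat\'ern field is $H^{\nu+d/2}(\mathcal D)$. So $\norm{\psi_j}_{H^{\nu+d/2}}\le C$, and $\norm{\psi_j}_{L^2}\le Cj^{-(\nu+d/2)/d}$ by the approximation numbers of the Sobolev embedding. Interpolation gives
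\[
\norm{\psi_j}_{C^k}\le C\norm{\psi_j}_{H^{k+2}}\le Cj^{-a},\qquad a=(\nu+d/2-k-2)/d .
\]
Choose $k$ with $(2\theta_k-1)/(2\theta_k+1)>1/3-\eta$. Then \eqref{eq:cond} holds for large $\nu$. For the squared exponential covariance, the Cameron--Martin space embeds in every Sobolev space, so $a$ can be taken arbitrarily large.
\end{proof}

Corollary~\ref{cor:map} provides a pilot through a nonconvex minimization. For Darcy flow this can be avoided. The following two-step construction is of the type introduced by Wang~\cite{Wang}. We give a short proof in the norm that we need.

\begin{proposition}\label{prop:pilot}
Let $k\ge19$, and suppose that a bound $M$ is known with $\norm{p^\dagger}_{H^k}\le M$, $\norm{\kappa^\dagger}_{C^k}\le M$ and $\kappa^\dagger\ge\kappa_0+1/M$. Let $\hat p$ minimize $\norm v^2/2-y(v)$ over $\norm v_{H^k}\le M$. Let $\hat\kappa$ minimize $\norm{\dv(\kappa\nabla\hat p)+g}_\infty$, up to an error $n^{-1/2}$, over $\{\norm\kappa_{C^k}\le M,\ \kappa\ge\kappa_0+1/M\}$. Both problems are convex. On $\Omega_n$, the pilot $\hat z=\log(\hat\kappa-\kappa_0)$ is admissible, with $K'$ independent of $n$, $s$ and $J$.
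\end{proposition}

\begin{proof}
Put $\mu=\norm{\hat p-p^\dagger}+n^{-1/2}$. By \eqref{eq:samp} and interpolation,
\[
\norm{\hat p-p^\dagger}_{H^2}\le C\mu^{1-2/k},\qquad\norm{\hat p-p^\dagger}_{C^2}\le C\mu^{1-4/k}.
\]
Minimality gives $\norm{\hat p-p^\dagger}^2\le2n^{-1/2}\xi(\hat p-p^\dagger)$. Hence $\mu^2\le Cn^{-1/2}\mu^{1-2/k}$, that is, $\mu\le Cn^{-k/(2k+4)}$.

Comparing $\hat\kappa$ with $\kappa^\dagger$ in the second problem gives $\norm{\dv(\hat\kappa\nabla p^\dagger)+g}_\infty\le C\mu^{1-4/k}$. With $\omega=\hat\kappa/\kappa^\dagger-1$, the function in this norm equals $\kappa^\dagger\nabla\omega\cdot\nabla p^\dagger-g\omega$. By \eqref{eq:max}, $\norm\omega_\infty\le C\mu^{1-4/k}$. Interpolation gives $\norm{\hat z-\zd}_{C^1}\le C\mu^{\theta_k}$. For $k\ge19$ this is at most $Cn^{-1/3}\le C\rho_n$.
\end{proof}

\section{Sharpness of the stability exponent}\label{sec:lower}

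The following example shows that $\theta>1/2$ cannot be weakened in Theorem~\ref{thm:main}. The obstruction is independent of the pilot, the covariance, its factorization and the point set.

\begin{theorem}\label{thm:lower}
For every $a\ge3$ there is a problem satisfying Assumptions~\ref{as:noise}--\ref{as:stab} with $\theta=1/2$ and the following property. Let $s\ge D:=\lfloor n^{1/(4a)}\rfloor$. Take any Gaussian proposal and any equal-weight rule whose $N$ nodes each have law $\gamma$. Then
\[
\mathbb P(\hat I\ge I/2)\le(2N)^{1/2}e^{-cD},
\]
where $c>0$ is an absolute constant.
\end{theorem}

\begin{proof}
Take $X=E=\ell^4$, $V=\ell^2$ with its inner product, and $\G(z)=(z_j^2)_{j\ge1}$. Let $\psi_j$ be $j^{-a}$ times the $j$th unit vector, and let $\zd=0$, $\xi=0$ and $f=0$. Since $\norm{\G(z)}=\norm z_X^2$, the assumptions hold with $b=2$ and $\theta=1/2$.

The posterior is a product of densities $\pi_j(x_j)\propto\exp(-nj^{-4a}x_j^4/2-x_j^2/2)$. For $j\le D$, a change of scale turns $\pi_j$ into
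\[
p_\lambda(t)\propto\exp(-t^4/2-\lambda t^2/2),\qquad\lambda=j^{2a}n^{-1/2}\in[0,1].
\]
There is $c>0$ such that $\int\sqrt{p_\lambda q_1}\le e^{-c}$ for all $\lambda\in[0,1]$ and all univariate Gaussian densities $q_1$. Otherwise, by compactness in $\lambda$, some $p_\lambda$ would be a total variation limit of Gaussians, and hence Gaussian.

Factor the proposal $q$ into its successive conditional densities, which are Gaussian. Integrating out $x_s,x_{s-1},\dots,x_1$ in turn gives $\int\sqrt{\pi q}\le e^{-cD}$. The ratio $\hat I/I$ is the average of $\pi/q$ over $N$ points, each with law $q$. By subadditivity of the square root,
\[
\E(\hat I/I)^{1/2}\le N^{1/2}\int\sqrt{\pi q}\le N^{1/2}e^{-cD}.
\]
Markov's inequality completes the proof.
\end{proof}

\section{Conclusions}\label{sec:concl}

For holomorphic inverse problems that are H\"older stable with exponent above $1/2$, and for sufficiently smooth Gaussian priors, importance-sampled lattice rules converge at a rate close to $N^{-1}$ uniformly in the dimension and the noise level. This holds although the data inform an unbounded number of directions. Sparse grids give higher orders with the same uniformity. The result answers the infinite-dimensional question of \cite{HWW,SSW} for this class, which includes lognormal Darcy flow with distributed data. The exponent $1/2$ is the exact threshold for Gaussian proposals.

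The analysis has limits. The smoothness required by \eqref{eq:cond} is high, and neither the constants nor the factor $(2\theta-1)/(2\theta+1)$ are claimed to be optimal. We count evaluations of an exact forward map. Spatial discretization and the cost of forming the proposal are not analyzed, and no numerical experiments are reported. Finally, stability excludes a fixed finite number of observations of an infinite-dimensional unknown, where the posterior concentrates near a manifold.

\end{document}
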